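\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Fractional Bernstein inequalities on the sphere]
{A short proof of the fractional Bernstein inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of two theorems of Dai and
Tikhonov on the inequality
\[
\|(-\Delta_0)^{r/2}f\|_{p,w}\le Cn^r\|f\|_{p,w}
\]
for spherical polynomials $f$ of degree at most $n$. The first gives the exact
order of the best constant for $w\equiv1$, $0<p<\infty$ and $r>0$. The second
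describes the doubling weights for which the inequality holds when
$1\le p<\infty$. Both follow from one classical formula for the Gamma function.
On polynomials, it turns a non-integer power of $-\Delta_0$ into a multiple of a
positive integral operator plus a rapidly convergent series of integer powers.
No estimates of Jacobi polynomials or Ces\`aro kernels are needed.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein's classical inequality says that a trigonometric polynomial $F$ of
degree at most $n$ satisfies
\begin{equation}\label{ber}
\|F'\|_\infty\le n\|F\|_\infty .
\end{equation}
It remains true in $L^p$ for every $p>0$ (see \cite{Ar}). Up to a constant, it
also survives the insertion of a doubling weight, as Mastroianni and Totik
\cite{MT} showed for $p\ge1$ and Erd\'elyi \cite{Er} for $p<1$. Derivatives of
fractional order were treated by Lizorkin \cite{Li} for $p\ge1$. Belinskii and
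Liflyand \cite{BL} found that for $p<1$ the expected bound can fail.

Let $\Delta_0$ be the Laplace--Beltrami operator on the unit sphere
$\sph\subset\mathbb R^d$, and $\Pi_n^d$ the space of real spherical polynomials
of degree at most $n$. The corresponding inequality is
\begin{equation}\label{B}
\|(-\Delta_0)^{r/2}f\|_{p,w}\le Cn^r\|f\|_{p,w},\qquad f\in\Pi_n^d,\ n\in\NN,
\end{equation}
where $\|f\|_{p,w}^p=\int_{\sph}|f|^pw$. For $w\equiv1$ and $p\ge1$ it goes back
to Kamzolov \cite{Ka} and Ditzian \cite{Di}. For even $r$ and doubling $w$ it is
due to Dai \cite{Dai}. General $r>0$ was studied by Dai and Tikhonov \cite{DT},
and our purpose is to give a simpler proof of their two main theorems. The first
concerns $w\equiv1$; it is stated in \cite{DT} for $d\ge3$.

\begin{thm}[{\cite[Theorem 1.1]{DT}}]\label{thmA}
Let $d\ge2$, $0<p<\infty$ and $r>0$. Then, for $n\ge2$,
\begin{align*}
&\sup_{f\in\Pi_n^d,\ \|f\|_p\le1}\|(-\Delta_0)^{r/2}f\|_p\\
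&\qquad\sim
\begin{cases}
n^r,&\text{if $r>(d-1)(\frac1p-1)$ or $r\in2\NN$},\\
n^r\log^{1/p}n,&\text{if $r=(d-1)(\frac1p-1)$ and $r\notin2\NN$},\\
n^{(d-1)(\frac1p-1)},&\text{if $r<(d-1)(\frac1p-1)$ and $r\notin2\NN$}.
\end{cases}
\end{align*}
\end{thm}

For the second, let $B(x,\theta)$ be the cap with center $x$ and radius $\theta$,
write $w(E)=\int_Ew$, and put $w_n(x)=n^{d-1}w(B(x,1/n))$ as in \cite{MT}. For
$1\le p<\infty$ and a cap $B$, set
\[
[w]_{n,B}:=\frac{w_n(B)}{|B|}
\Bigl(\frac1{|B|}\int_Bw_n^{-\frac1{p-1}}\Bigr)^{p-1},
\]
the last factor being $1/\inf_Bw_n$ when $p=1$. The class $\mathbb A_{p,\tau}$ of
\cite{DT} consists of the weights such that, for each $r>\tau$,
\begin{equation}\label{Apt}
\sup_{n\in\NN}\ \sup_B\ [w]_{n,B}\bigl(1+n|B|^{\frac1{d-1}}\bigr)^{-rp}<\infty .
\end{equation}

\begin{thm}[{\cite[Theorem 6.4]{DT}}]\label{thmB}
Let $d\ge2$, $1\le p<\infty$, $\tau\ge0$, and let $w$ be a doubling weight. Then
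$w\in\mathbb A_{p,\tau}$ if and only if, for every $r>\tau$, \eqref{B} holds with
a constant independent of $n$ and $f$.
\end{thm}

In \cite{DT} the operator is represented by a smoothly truncated Jacobi series.
The upper bounds come from a dyadic decomposition of this series and the
localization estimates of \cite{BD}. The lower bounds are the hard part. They
require two rounds of summation by parts, asymptotics for the resulting
coefficients, the Ces\`aro kernel estimates of \cite{BC}, and the positivity
theorem of Askey and Gasper \cite{AG}.

We replace all of this by the identity
\begin{equation}\label{prym}
\Gamma(-s)\lambda^s=\int_1^\infty e^{-t\lambda}\frac{dt}{t^{1+s}}
+\sum_{j=0}^\infty\frac{(-\lambda)^j}{j!\,(j-s)},
\qquad \lambda\ge0,\quad s\in(0,\infty)\setminus\NN,
\end{equation}
applied with $\lambda=-n^{-2}\Delta_0$ and $s=r/2$. The series contains only
integer powers of $\Delta_0$ and is harmless on $\Pi_n^d$. The integral is a
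superposition of heat operators, so it has a \emph{positive} kernel. There is
then no cancellation to control, and the upper and lower bounds are obtained
together. Apart from textbook facts on spherical harmonics, we use only
\eqref{ber} and the maximum principle for the heat equation.

The ingredients have known sources. Formula \eqref{prym} is a rescaling of Prym's
decomposition of the Gamma function \cite[(5.9.4)]{DLMF}. Expressing fractional
powers through a semigroup is an old method. De N\'apoli and Stinga \cite{DS}
used it on the sphere to estimate the kernel of $(-\Delta_0)^s$ for $0<s<1$, and
Imekraz and Ouhabaz \cite{IO} derived gradient Bernstein inequalities for
$p\ge1$ from heat kernel bounds. The two auxiliary results, Lemmas \ref{heat} and
\ref{max}, are also known; we include short proofs. What we add is the pointwise
comparison in Proposition \ref{key}. It yields the order of the best constant in
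\eqref{B} for every doubling weight and every $p\in(0,\infty)$ (Theorem
\ref{order}), a statement which is not in \cite{DT}.

Section 2 fixes notation and states the heat kernel bounds. Section 3 treats
doubling weights and a maximal function. The pointwise comparison and Theorem
\ref{thmA} are proved in Section 4, and Theorem \ref{thmB} in Section 5. The heat
kernel bounds are proved in the appendix.

\section{Preliminaries}

Throughout, $m:=d-1\ge1$. Integrals over the sphere are taken with respect to
surface measure, and we omit the domain when it is the whole sphere. Let $\rho$
be the geodesic distance and $B(x,\theta)=\{y:\rho(x,y)\le\theta\}$, so that
$|B(x,\theta)|\sim\theta^m$ for $0<\theta\le4\pi$. Positive constants $c,C$, and
those implied by $\sim$, may depend on $d,p,r$ and the weight, but never on $n$
or on the functions and points involved.

For $n\in\NN$, put
\[
\rho_n(x,y):=1+n\rho(x,y),\qquad\text{so that}\qquad
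\rho_n(x,z)\le\rho_n(x,y)\rho_n(y,z).
\]
In polar coordinates one finds, for $a>0$,
\begin{equation}\label{polar}
n^m\int\rho_n(x,y)^{-a}\,dx\sim\int_0^n\frac{u^{m-1}\,du}{(1+u)^a}\sim
\begin{cases}1,&a>m,\\ \log(n+1),&a=m,\\ n^{m-a},&a<m.\end{cases}
\end{equation}

We recall some standard facts (see \cite[Chapter 1]{DX}). The space $\Pi_n^d$ is
the direct sum of the spaces $\HH_k^d$, $0\le k\le n$, of spherical harmonics. On
$\HH_k^d$ the operator $(-\Delta_0)^s$ is multiplication by $\lambda_k^s$, where
$\lambda_k=k(k+m-1)\in[k^2,mk^2]$. The reproducing kernel $Z_k$ of $\HH_k^d$
satisfies
\begin{equation}\label{zonal}
|Z_k(x,y)|\le Z_k(x,x)\sim(k+1)^{m-1}.
\end{equation}
On a great circle, $f\in\Pi_n^d$ is a trigonometric polynomial of degree at most
$n$ in the arc length. Hence, by \eqref{ber},
\begin{equation}\label{lip}
|f(x)-f(y)|\le n\rho(x,y)\|f\|_\infty .
\end{equation}

The heat operator $e^{t\Delta_0}$, $t>0$, has the smooth kernel
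\[
h_t(x,y)=\sum_{k=0}^\infty e^{-t\lambda_k}Z_k(x,y).
\]
The maximum principle says that $h_t\ge0$, and that a smooth function with
$(\partial_t-\Delta_0)G_t\ge0$ for $t>0$ satisfies
$G_t\ge e^{(t-\ve)\Delta_0}G_\ve$ for $0<\ve<t$. We need the following weak form
of the Gaussian bounds. Much more is known \cite{LY,NSS}, but this form has a
short proof, which is given in the appendix.

\begin{lem}\label{heat}
There is a constant $K=K(d)\ge1$ such that, with $\rho=\rho(x,y)$,
\begin{enumerate}[\rm(i)]
\item $h_t(x,y)\le Ct^{-m/2}e^{-\rho^2/(\pi^2t)}$ for $0<t\le1$, and
$h_t(x,y)\le C$ for $t\ge1$;
\item $h_t(x,y)\ge ct^{-m/2}$ for $t>K\rho^2$.
\end{enumerate}
\end{lem}

\section{Weighted polynomial inequalities}

From now on $0<p<\infty$ and $w$ is a doubling weight. That is, $w\ge0$ is
integrable, $\int w>0$, and $w(B(x,2\theta))\le L_w\,w(B(x,\theta))$ for all $x$
and $\theta$. The function $w_n$ is then positive and continuous.

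\subsection{Doubling weights and slowly varying functions}

If $j\ge0$ is the least integer with $\rho(x,y)\le2^j/n$, then $2^j\le2\pi n$ and
$\rho_n(x,y)\ge2^{j-1}$. Thus, for $a>0$,
\begin{equation}\label{shell}
\rho_n(x,y)^{-a}\le2^a\sum_{1\le2^j\le2\pi n}2^{-ja}\chi_{B(y,2^j/n)}(x).
\end{equation}
Integrating against $w$, we get
\begin{equation}\label{W}
n^m\int\rho_n(x,y)^{-a}w(x)\,dx\le Cw_n(y)\qquad\text{if }2^a>L_w .
\end{equation}

Call a function $g\ge0$ \emph{slowly varying} if $g(x)\le Cg(y)$ whenever
$\rho(x,y)\le1/n$. Examples are $w_n$ and $\rho_n(\cdot,z)^{-a}$. Products,
suprema and positive superpositions of such functions are again slowly varying.

\begin{lem}\label{slow}
If $g$ is slowly varying, then $\|g\|_{p,w}\sim\|g\|_{p,w_n}$. If also $p\le1$,
then $\bigl(n^m\int g\bigr)^p\le Cn^m\int g^p$.
\end{lem}

\begin{proof}
We have $g(x)^p\sim n^m\int_{B(x,1/n)}g^p$. Integrating against $w(x)\,dx$ and
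using Fubini's theorem gives the first claim. For the second, let
$M=n^m\int g^p$. Then $\sup g\le CM^{1/p}$, and so
$n^m\int g\le(\sup g)^{1-p}M\le CM^{1/p}$.
\end{proof}

\subsection{A localized polynomial and a maximal function}

Fix an even integer $N>m$ with $2^{N\min\{p,1\}}>L_w$. Let
$\nu=\lfloor n/N\rfloor$ and define the Jackson-type kernel
\[
J(x,y):=\Bigl(\frac{\sin(\nu+\frac12)\theta}{(2\nu+1)\sin(\theta/2)}\Bigr)^N,
\qquad\theta=\rho(x,y).
\]
The quotient is a polynomial of degree $\nu$ in $\cos\theta=x\cdot y$. It equals
$1$ at $\theta=0$, and its modulus is at most $\min\{1,\pi N/(n\theta)\}$. Hence
$J(x,\cdot)\in\Pi_n^d$ and $J(x,x)=\max J=1$. Using \eqref{lip} for the lower
bound, we obtain
\begin{equation}\label{J}
\tfrac12\chi_{B(x,1/(2n))}(y)\le J(x,y)\le C\rho_n(x,y)^{-N}.
\end{equation}

For $f\in\Pi_n^d$, consider the Peetre maximal function
\[
f^*(x):=\max_{y\in\sph}|f(y)|\,\rho_n(x,y)^{-N}.
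\]
Clearly $|f|\le f^*$ and
\begin{equation}\label{star}
f^*(y)\le\rho_n(x,y)^Nf^*(x),
\end{equation}
so $f^*$ is slowly varying. Part (ii) of the next lemma is due to Dai
\cite[Theorem 3.1]{Dai}. The proof below adapts Jackson's argument \cite{Ja} of
looking near a point of maximum.

\begin{lem}\label{max}
For $f\in\Pi_n^d$,
\begin{enumerate}[\rm(i)]
\item $|\nabla f|\le Cnf^*$, and $|\Delta_0^jf|\le(C_0n^2)^jf^*$ for all $j\ge0$,
where $C_0$ depends only on $d$ and $N$;
\item $\|f^*\|_{p,w}\le C\|f\|_{p,w}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Parametrize a great circle through $x$ by arc length measured from $x$. Let
$F$ and $\Phi$ be the restrictions of $f$ and $J(x,\cdot)$ to it. Then $F\Phi$
has degree at most $2n$, and $|F\Phi|\le Cf^*(x)$ by \eqref{J}. Since $\Phi(0)=1$
and $\Phi'(0)=0$,
\[
F'(0)=(F\Phi)'(0),\qquad F''(0)=(F\Phi)''(0)-F(0)\Phi''(0).
\]
Thus \eqref{ber} gives $|F'(0)|\le Cnf^*(x)$ and $|F''(0)|\le Cn^2f^*(x)$. The
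first bound is the gradient estimate. Summing the second over $m$ great circles
that meet orthogonally at $x$, we get $|\Delta_0f|\le C_0n^2f^*$. By \eqref{star}
this implies $(\Delta_0f)^*\le C_0n^2f^*$, which can be iterated.

(ii) Fix $x$, and choose $z$ with $f^*(x)=|f(z)|\rho_n(x,z)^{-N}$. On $B(z,1/n)$
we have $f^*\le2^N|f(z)|$ by \eqref{star}, and hence $|\nabla f|\le Cn|f(z)|$. So
$|f|\ge|f(z)|/2$ on $B:=B(z,\ve/n)$, for some $\ve\in(0,1)$ depending only on
$N$. For $y\in B$ it follows that
\[
f^*(x)\le2^{N+1}|f(y)|\,\rho_n(x,y)^{-N},
\]
while $w_n(y)\le Cn^mw(B)$ by doubling. Averaging the $p$-th power over $B$ with
respect to $w$, we find
\[
f^*(x)^p\le Cn^m\int|f(y)|^p\rho_n(x,y)^{-Np}\,\frac{w(y)}{w_n(y)}\,dy .
\]
Now integrate against $w(x)\,dx$ and apply \eqref{W} with $a=Np$.
\end{proof}

\section{The best constant for a doubling weight}

For $r>0$, define the positive operator
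\[
T_ng(x):=n^m\int\rho_n(x,y)^{-m-r}g(y)\,dy .
\]
Note that $T_ng$ is slowly varying for every integrable $g\ge0$. The following
comparison is the heart of the paper.

\begin{prop}\label{key}
Let $r>0$, $r\notin2\NN$, and $f\in\Pi_n^d$. Then, at every point of $\sph$,
\begin{align}
n^{-r}|(-\Delta_0)^{r/2}f|&\le C\,T_nf^*,\label{up}\\
T_nf&\le C\bigl(n^{-r}|(-\Delta_0)^{r/2}f|+f^*\bigr)
\qquad\text{if }f\ge0.\label{low}
\end{align}
\end{prop}

\begin{proof}
Put $s=r/2$. We first check \eqref{prym}. For $\lambda>0$ and
$\operatorname{Re}z>0$, split the integral
$\Gamma(z)\lambda^{-z}=\int_0^\infty e^{-t\lambda}t^{z-1}\,dt$ at $t=1$, and
expand the exponential on $[0,1]$. This gives
\[
\Gamma(z)\lambda^{-z}=\int_1^\infty e^{-t\lambda}t^{z-1}\,dt
+\sum_{j=0}^\infty\frac{(-\lambda)^j}{j!\,(j+z)} .
\]
Both sides are analytic in $\mathbb C\setminus\{0,-1,-2,\dots\}$, so we may take
$z=-s$. For $\lambda=0$, \eqref{prym} reads $0=\frac1s-\frac1s$.

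Apply \eqref{prym} with $\lambda=\lambda_k/n^2$ to each harmonic component of
$f$, and rescale $t$. We obtain
\begin{equation}\label{split}
\Gamma(-s)\,n^{-r}(-\Delta_0)^sf(x)=\int H(x,y)f(y)\,dy
+\sum_{j=0}^\infty\frac{(n^{-2}\Delta_0)^jf(x)}{j!\,(j-s)},
\end{equation}
where
\[
H(x,y):=n^{-r}\int_{n^{-2}}^\infty h_t(x,y)\,\frac{dt}{t^{1+s}} .
\]
By Lemma \ref{max}(i), the series in \eqref{split} is bounded in modulus by
\[
f^*(x)\sum_{j=0}^\infty\frac{C_0^j}{j!\,|j-s|}=Cf^*(x).
\]

We claim that $H(x,y)\sim n^m\rho_n(x,y)^{-m-r}$. Write $\rho=\rho(x,y)$ and
$\delta=n^{-1}+\rho$, so that the claim is $n^rH(x,y)\sim\delta^{-m-r}$. Since
$h_t\ge0$, Lemma \ref{heat}(ii) gives
\[
n^rH(x,y)\ge c\int_{K\delta^2}^\infty t^{-\frac{m+r}2}\,\frac{dt}t
\ge c\,\delta^{-m-r}.
\]
For $t\ge n^{-2}$ we have $\rho^2/t\ge\delta^2/(2t)-1$. Hence, by Lemma
\ref{heat}(i) and $\delta\le1+\pi$,
\[
n^rH(x,y)\le C\int_0^\infty t^{-\frac{m+r}2}e^{-\delta^2/(2\pi^2t)}\,\frac{dt}t+C
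\le C\delta^{-m-r}.
\]
This proves the claim, and \eqref{low} follows from \eqref{split}. So does
\eqref{up}, because $\Gamma(-s)\ne0$, $|f|\le f^*$, and $f^*\le CT_nf^*$ by slow
variation.
\end{proof}

Denote the best constant in \eqref{B}, for a fixed $n$, by
\[
\beta_n:=\sup_{0\ne f\in\Pi_n^d}
\frac{\|(-\Delta_0)^{r/2}f\|_{p,w}}{n^r\|f\|_{p,w}} .
\]
For $p\ge1$, let $\|T_n\|$ be the norm of $T_n$ as an operator on $L^p(w_n)$.

\begin{thm}\label{order}
Let $w$ be a doubling weight, $0<p<\infty$ and $r>0$.
\begin{enumerate}[\rm(i)]
\item If $r\in2\NN$, then $\beta_n\sim1$.
\item If $r\notin2\NN$ and $p\le1$, then
\[
\beta_n^p\sim I_n:=\sup_{y\in\sph}\frac{n^m}{w_n(y)}
\int\rho_n(x,y)^{-(m+r)p}w(x)\,dx .
\]
\item If $r\notin2\NN$ and $p\ge1$, then $\beta_n\sim\|T_n\|$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking $f\in\HH_n^d$ shows that $\beta_n\ge1$. Together with Lemma \ref{max},
this proves (i). Now let $r\notin2\NN$. From \eqref{low}, Lemma \ref{max}(ii) and
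$\beta_n\ge1$ we get
\begin{equation}\label{test}
\|T_nf\|_{p,w}\le C\beta_n\|f\|_{p,w}
\qquad\text{for all nonnegative }f\in\Pi_n^d .
\end{equation}
The lower bound in \eqref{J} gives
\begin{equation}\label{TJ}
T_n[J(\cdot,y)](x)\ge c\,\rho_n(x,y)^{-m-r}.
\end{equation}
Also, by Lemmas \ref{slow} and \ref{max},
\begin{equation}\label{fstar}
\|f^*\|_{p,w_n}\le C\|f\|_{p,w},\qquad f\in\Pi_n^d .
\end{equation}

(ii) Lemma \ref{slow}, applied to $y\mapsto\rho_n(x,y)^{-m-r}f^*(y)$, yields
\[
(T_nf^*(x))^p\le Cn^m\int\rho_n(x,y)^{-(m+r)p}f^*(y)^p\,dy .
\]
Therefore $\|T_nf^*\|_{p,w}^p\le CI_n\|f^*\|_{p,w_n}^p$, and
$\beta_n^p\le CI_n$ by \eqref{up} and \eqref{fstar}.

Conversely, take $f=J(\cdot,y)$ in \eqref{test}. By \eqref{J} and \eqref{W} we
have $\|f\|_{p,w}^p\le Cn^{-m}w_n(y)$, so \eqref{TJ} gives $I_n\le C\beta_n^p$.

(iii) By Lemma \ref{slow},
$\|T_nf^*\|_{p,w}\le C\|T_nf^*\|_{p,w_n}\le C\|T_n\|\,\|f^*\|_{p,w_n}$. Thus
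$\beta_n\le C\|T_n\|$ by \eqref{up} and \eqref{fstar}.

Conversely, given $g\ge0$ in $L^p(w_n)$, let
\[
f(x):=n^m\int J(x,y)g(y)\,dy .
\]
This is a nonnegative element of $\Pi_n^d$, and $T_nf\ge cT_ng$ by \eqref{TJ}.
Since $n^m\int J(x,y)\,dy\le C$, H\"older's inequality gives
$f(x)^p\le Cn^m\int J(x,y)g(y)^p\,dy$. Hence $\|f\|_{p,w}\le C\|g\|_{p,w_n}$ by
\eqref{J} and \eqref{W}. Lemma \ref{slow} and \eqref{test} now give
\[
\|T_ng\|_{p,w_n}\le C\|T_ng\|_{p,w}\le C\|T_nf\|_{p,w}
\le C\beta_n\|g\|_{p,w_n}.
\]
As $T_n$ is positive, this shows that $\|T_n\|\le C\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $w\equiv1$, so that $w_n\sim1$. The supremum in question is $n^r\beta_n$.
The case $r\in2\NN$ is Theorem \ref{order}(i), so let $r\notin2\NN$.

If $p\ge1$, then $r>m(\frac1p-1)$. By \eqref{polar}, the symmetric kernel of
$T_n$ has bounded integrals in each variable. Schur's test gives $\|T_n\|\le C$,
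and so $\beta_n\sim1$.

If $p<1$, then Theorem \ref{order}(ii) and \eqref{polar} with $a=(m+r)p$ give
\[
\beta_n^p\sim1,\qquad \beta_n^p\sim\log n,\qquad\text{or}\qquad
\beta_n^p\sim n^{m-(m+r)p},
\]
according as $r$ is greater than, equal to, or less than $m(\frac1p-1)$. These
are the three asserted estimates.
\end{proof}

\section{Characterization of the weights}

In this section $1\le p<\infty$. By Theorem \ref{order}, it remains to compare
$\|T_n\|$ with the numbers
\[
a_n(\theta):=\sup_{x\in\sph}\,[w]_{n,B(x,\theta)}^{1/p},
\qquad 0<\theta\le4\pi .
\]
As in the theory of Muckenhoupt weights (compare \cite[Lemma 6.2(v)]{DT}), we use
the averaging operators $A_Bg:=\chi_B\,|B|^{-1}\int_Bg$. Since
$\|A_Bg\|_{p,w_n}^p=w_n(B)|B|^{-p}\bigl|\int_Bg\bigr|^p$, H\"older's inequality
and its converse show that
\begin{equation}\label{AB}
\text{the norm of $A_B$ on $L^p(w_n)$ equals }[w]_{n,B}^{1/p}.
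\end{equation}

\begin{lem}\label{avg}
For $r>0$ and $0<\theta\le4\pi$,
\[
c\,(1+n\theta)^{-r}a_n(\theta)\le\|T_n\|
\le C\sum_{1\le2^j\le2\pi n}2^{-jr}a_n(2^{j+1}/n).
\]
\end{lem}

\begin{proof}
Let $g\ge0$. If $B$ has radius $\theta\ge1/n$, then $\rho_n\le3n\theta$ on
$B\times B$. So $A_Bg\le C(n\theta)^rT_ng$, and the left inequality follows from
\eqref{AB}. If $\theta<1/n$, it holds because $a_n(\theta)\le C$ by the slow
variation of $w_n$, while $T_n1\ge c$.

For the right inequality, put $S_\theta g(x):=\theta^{-m}\int_{B(x,\theta)}g$. By
\eqref{shell},
\[
T_ng\le C\sum_{1\le2^j\le2\pi n}2^{-jr}S_{2^j/n}\,g .
\]
It therefore suffices to show that $S_\theta$ has norm at most $Ca_n(2\theta)$ on
$L^p(w_n)$ when $\theta\le2\pi$. For every $z\in B(x,\theta)$ we have
$S_\theta g(x)\le CA_{B(z,2\theta)}g(x)$. Average the $p$-th power over such $z$,
and then integrate against $w_n(x)\,dx$. Using \eqref{AB} for the function
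$g\chi_{B(z,2\theta)}$, we get
\begin{align*}
\|S_\theta g\|_{p,w_n}^p
&\le C\theta^{-m}\int\|A_{B(z,2\theta)}g\|_{p,w_n}^p\,dz\\
&\le Ca_n(2\theta)^p\,\theta^{-m}\int\Bigl(\int_{B(z,2\theta)}g^pw_n\Bigr)dz
\le Ca_n(2\theta)^p\|g\|_{p,w_n}^p .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $|B(x,\theta)|^{1/m}\sim\theta$, condition \eqref{Apt} says that
$a_n(\theta)\le C(1+n\theta)^r$ for all $n$ and $\theta$.

Suppose that \eqref{B} holds for all $r>\tau$. If $r>\tau$ and $r\notin2\NN$,
then $\|T_n\|\le C$ by Theorem \ref{order}(iii), and Lemma \ref{avg} gives
\eqref{Apt}. As \eqref{Apt} becomes weaker when $r$ increases, it holds for every
$r>\tau$.

Suppose that $w\in\mathbb A_{p,\tau}$, and let $r>\tau$. Using \eqref{Apt} with
an exponent $r'\in(\tau,r)$ in Lemma \ref{avg}, we obtain
$\|T_n\|\le C\sum_{j\ge0}2^{-j(r-r')}\le C$. Now \eqref{B} follows from parts (i)
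and (iii) of Theorem \ref{order}.
\end{proof}

\begin{rem}
The weighted upper bounds of \cite[Theorem 4.1]{DT} follow as well. Suppose that
$w(B(x,t\theta))\le Ct^{s_w}w(B(x,\theta))$ for all $t\ge1$. If $p\le1$, then
\eqref{shell} and Theorem \ref{order} give
\[
\beta_n^p\le C\sum_{1\le2^j\le2\pi n}2^{j(s_w-(m+r)p)} .
\]
If $p>1$, let $B$ have radius $\theta\ge1/n$. For $y\in B$ we have
$w_n(B)\le Cw(B(y,3\theta))\le C(n\theta)^{s_w}n^{-m}w_n(y)$. Hence
$a_n(\theta)^p\le C(n\theta)^{s_w-m}$, and Lemma \ref{avg} gives
\[
\beta_n\le C\sum_{1\le2^j\le2\pi n}2^{j((s_w-m)/p-r)} .
\]
Summing these geometric series produces the three cases of that theorem.
\end{rem}

\section{Appendix: Proof of Lemma \ref{heat}}

(i) The bound for $t\ge1$ is immediate from \eqref{zonal}. For small $t$ we
compare $h_t$ with the Euclidean Gaussian, by a computation of the kind that
underlies Huisken's monotonicity formula \cite{Hu}. Fix $y$, and let
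$v(x)=1-x\cdot y$. Then
\[
\Delta_0v=m(1-v),\qquad|\nabla v|^2=v(2-v),\qquad
2\rho^2/\pi^2\le v\le\rho^2/2 .
\]
The function $G_t:=t^{-m/2}\exp\bigl(\frac{m^2t}4-\frac v{2t}\bigr)$ satisfies
\[
\frac{(\partial_t-\Delta_0)G_t}{G_t}
=-\frac m{2t}+\frac{m^2}4+\frac v{2t^2}-\frac{v(2-v)}{4t^2}+\frac{m(1-v)}{2t}
=\Bigl(\frac m2-\frac v{2t}\Bigr)^2\ge0 .
\]
Moreover, $G_\ve\ge e^{-1/4}\ve^{-m/2}$ on $B(y,\sqrt\ve)$. So the maximum
principle gives
\[
G_t(x)\ge\int h_{t-\ve}(x,z)G_\ve(z)\,dz
\ge\frac c{|B(y,\sqrt\ve)|}\int_{B(y,\sqrt\ve)}h_{t-\ve}(x,z)\,dz
\]
for $0<\ve<t\le1$. Letting $\ve\to0$, we get $h_t(x,y)\le CG_t(x)$, which proves
(i).

(ii) By \eqref{zonal} and \eqref{lip}, $Z_k(x,y)\ge(1-k\rho)Z_k(x,x)$. Recall
that $k^2\le\lambda_k\le mk^2$. Hence, for every $t>0$,
\[
h_t(x,y)\ge c\sum_{0\le k\le t^{-1/2}}(k+1)^{m-1}
-C\rho\sum_{k\ge1}k^me^{-tk^2}
\ge c_1t^{-m/2}-C_1\rho\,t^{-(m+1)/2}.
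\]
In the last step we used
$k^me^{-tk^2}\le2\int_{k-1/2}^k(2u)^me^{-tu^2}\,du$. Thus (ii) holds with
$K=\max\{1,(2C_1/c_1)^2\}$.\qed

\end{document}
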